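\documentclass[12pt]{amsart}

\usepackage{amssymb}

\swapnumbers
\numberwithin{equation}{section}

\def\ga{\gamma}
\def\de{\delta}
\def\eps{\varepsilon}
\def\om{\omega}
\def\si{\sigma}
\def\R{{\mathbb R}}
\def\VV{{\mathbf V}}
\def\EN{{\mathcal E}}
\def\CC{\mathrm{C}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\proofname}{{\bf Proof}}

\title[Well posedness on networks by averaging]
{Well posedness of time--dependent Hamilton--Jacobi equations on networks by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Siconolfi's theorem on comparison, existence and
stability for convex time--dependent Hamilton--Jacobi equations on a network
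with a flux limiter. A subsolution is reflected at the ends of each arc and
averaged over thin rectangles. The result is $C^1$ up to the vertices and
continuous across them, so it can be used as a test function for any
supersolution. This gives the comparison principle with no doubling of
variables, blow--up or auxiliary problem. Existence and stability are obtained
from the maximal subsolution.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a short proof of the well posedness theorem of Siconolfi
\cite{S} for evolutive Hamilton--Jacobi equations on networks.

Each arc $\ga$ of a finite network $\Gamma$ carries its own Hamiltonian
$H_\ga$, which is continuous, and convex and coercive in the momentum. One
looks for a continuous function on $\Gamma\times[0,T)$ which takes a given
initial datum, solves
\[ u_t+H_\ga(s,u')=0 \]
along every arc, and satisfies at every vertex $x$ a condition involving a
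constant $c_x$, the flux limiter. The Hamiltonians need not match at the
vertices. The equation is therefore discontinuous along the lines
$\{x\}\times[0,T)$, and the difficulty is to compare a subsolution with a
supersolution on these lines.

Several ways of doing so are known. Imbert and Monneau \cite{IM}, to whom flux
limiters are due, double the variables with the help of a specially constructed
vertex test function. Barles, Briani, Chasseigne and Imbert \cite{BBCI}, see
also \cite{BC}, replace that function by a piecewise linear one, and discuss the
possible positions of the two doubled points. Lions and Souganidis \cite{LS}
regularize both functions in time, blow up at the vertex and analyze the
limiting slopes. Their argument also covers nonconvex Hamiltonians with
Kirchhoff conditions, which ours does not, and it is developed further in
\cite{FIM}. Control theoretic arguments and representation formulae can be found
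in \cite{AOT}, \cite{PS}. In \cite{S} the comparison is reduced to a
semidiscrete problem on the vertex lines, and solutions are built for short
times by finite speed of propagation and then glued. The recent nonautonomous
extension by Pozza \cite{P} also goes through the semidiscrete problem.

We regularize the subsolution until it is itself a test function. In an open set
this is a classical use of convexity: one mollifies and applies Jensen's
inequality, see \cite[Chapter II]{BCD}. In the presence of an interface, Barles,
Briani and Chasseigne \cite{BBC}, see also \cite{BC}, regularize subsolutions in
the tangential variables, which here means in time. This is the earlier idea
closest to ours. It leaves the subsolution merely Lipschitz continuous in space,
so a further argument is needed to conclude. The obstacle to mollifying in space
as well is that the results on different arcs would no longer agree at the
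vertices. We remove it by an odd reflection at the ends of each arc, followed by
an average over rectangles of size $h$ in time and $h^2$ in space. The
comparison principle is then read off the definition of supersolution, in the
same way at vertices and at interior points. Not even the comparison principle
on an interval is needed.

For existence we use Perron's method \cite{I}, as is done in \cite{IM}. The
notion of supersolution of \cite{S} tests the arcs separately, so we have to
combine unrelated test functions into a single perturbation which is continuous
at the vertex. One truncation achieves this. To our knowledge, this step and the
reflection argument are new in this context.

We obtain, under the assumptions of \cite{S}:
\begin{itemize}
\item[--] the comparison principle for continuous sub and supersolutions,
  Theorem \ref{comparison};
\item[--] existence and uniqueness of a solution for any continuous initial
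  datum, together with its maximality and its uniform or Lipschitz continuity,
  Theorem \ref{main};
\item[--] stability with respect to Hamiltonians, flux limiter and initial
  datum, Theorem \ref{stability}.
\end{itemize}
No result of \cite{S} is used. From the literature we take only three textbook
properties of viscosity subsolutions in open sets.

These properties are recalled in Section \ref{pre}, and the problem is set in
Section \ref{setting}. In Section \ref{maximal} we show that the maximal
subsolution is a solution. Section \ref{regular} contains the regularization,
and Section \ref{well} the main theorems.

\section{Preliminaries}\label{pre}

\subsection{Notations and standard facts}

We fix $T\in(0,+\infty]$ and write $|\cdot|_\infty$ for the uniform norm. For a
function of $(s,t)$, a prime stands for the derivative in $s$ and a subscript
$t$ for the derivative in $t$. A dot stands for the derivative of a function of
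$t$ alone.

A $C^1$ function $\varphi$ is a {\em supertangent} (resp. {\em subtangent}) to
$u$ at a point if $u-\varphi$ has there a local maximum (resp. minimum). If $u$
is defined on $[0,1]\times[0,T)$ and the point lies on $\{s=1\}$, the minimum is
understood relative to this strip, and the subtangent is called {\em
constrained}. By adding a constant and subtracting a quadratic term, any
subtangent can be made {\em strict} without changing its derivatives at the
point. This means that it equals $u$ at the point and is less than $u$ at all
other nearby points.

Let $\Omega\subset\R^d$ be open and convex, and let $F:\Omega\times\R^d\to\R$
and $u:\Omega\to\R$ be continuous. The following facts are classical, see
\cite{CL}, \cite[Chapter II]{BCD}, \cite{I}.
\begin{itemize}
\item[{\bf(V1)}] If $u$ is the pointwise supremum of a family of continuous
  viscosity subsolutions of $F(z,Du)=0$, then $u$ is a viscosity subsolution.
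\item[{\bf(V2)}] Let $e\in\R^d$ and $C\in\R$. Then $Du\cdot e\le C$ in the
  viscosity sense if and only if $u(z+he)\le u(z)+Ch$ whenever $h\geq0$ and $z$,
  $z+he\in\Omega$.
\item[{\bf(V3)}] If $F$ is convex in its second argument and $u$ is locally
  Lipschitz continuous, then $u$ is a viscosity subsolution of $F(z,Du)=0$ if
  and only if $F(z,Du)\le0$ a.e.
\end{itemize}

\subsection{Networks}

A {\em network} $\Gamma\subset\R^N$ is the union of the supports of a finite
family $\EN$ of regular simple curves $\ga:[0,1]\to\R^N$, the {\em arcs}. With
each $\ga$, the family contains the reversed arc $-\ga:s\mapsto\ga(1-s)$, and
$\ga((0,1))$ meets no arc other than $\pm\ga$. The endpoints of the arcs are the
{\em vertices}, and form the set $\VV$. For $x\in\VV$, we denote by $\Gamma_x$
the set of arcs with $\ga(1)=x$.

For $u:\Gamma\times[0,T)\to\R$ we write $u\circ\ga(s,t)=u(\ga(s),t)$. A function
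on $\Gamma$ or on $\Gamma\times[0,T)$ is called {\em Lipschitz continuous} if
its composition with each arc is. Such functions are uniformly continuous.
Piecewise affine interpolation along the arcs shows that Lipschitz continuous
functions are dense in $\CC(\Gamma)$.

\section{The problem and its solutions}\label{setting}

We are given Hamiltonians $H_\ga:[0,1]\times\R\to\R$, $\ga\in\EN$, with
$H_{-\ga}(s,p)=H_\ga(1-s,-p)$, such that
\begin{itemize}
\item[{\bf(H1)}] $H_\ga$ is continuous;
\item[{\bf(H2)}] $H_\ga(s,\cdot)$ is convex for each $s$;
\item[{\bf(H3)}] $H_\ga(s,p)\to+\infty$ as $|p|\to\infty$, uniformly in $s$.
\end{itemize}
We are also given a {\em flux limiter}, namely a real number $c_x$ for each
vertex $x$. The problem (HJ$\Gamma$) consists of the equations
\begin{equation}\label{HJ}\tag{HJ$_\ga$}
u_t+H_\ga(s,u')=0\qquad\hbox{in $(0,1)\times(0,T)$}
\end{equation}
and of the vertex conditions in the next two definitions, which are those of
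\cite[Section 3]{S}.

\begin{Definition}\label{sub}
A continuous $u:\Gamma\times[0,T)\to\R$ is a {\em subsolution} of (HJ$\Gamma$)
if
\begin{itemize}
\item[{\bf(i)}] for each arc $\ga$, $u\circ\ga$ is a viscosity subsolution of
  \eqref{HJ};
\item[{\bf(ii)}] for each $x\in\VV$ and $t_0\in(0,T)$, every supertangent $\psi$
  to $u(x,\cdot)$ at $t_0$ has $\dot\psi(t_0)\le c_x$.
\end{itemize}
\end{Definition}

\begin{Definition}\label{super}
A continuous $v:\Gamma\times[0,T)\to\R$ is a {\em supersolution} of (HJ$\Gamma$)
if
\begin{itemize}
\item[{\bf(i)}] for each arc $\ga$, $v\circ\ga$ is a viscosity supersolution of
  \eqref{HJ};
\item[{\bf(ii)}] whenever $x\in\VV$, $t_0\in(0,T)$ and $v(x,\cdot)$ has a
  subtangent $\phi$ at $t_0$ with $\dot\phi(t_0)<c_x$, some $\ga\in\Gamma_x$ has
  the property that
  \[ \varphi_t(1,t_0)+H_\ga(1,\varphi'(1,t_0))\ge0 \]
  for every constrained subtangent $\varphi$ to $v\circ\ga$ at $(1,t_0)$.
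\end{itemize}
\end{Definition}

A {\em solution} is a function with both properties. Condition {\bf(ii)} of
Definition \ref{sub} is a viscosity inequality in one variable. Hence {\bf(V1)}
applies to subsolutions of (HJ$\Gamma$), and by {\bf(V2)} they satisfy
\begin{equation}\label{flux}
u(x,t+h)\le u(x,t)+c_x\,h\qquad\hbox{for $x\in\VV$, $0\le t\le t+h<T$.}
\end{equation}

\begin{Remark}
In \cite{S} it is also assumed that $\Gamma$ is connected, that the $H_\ga$ are
locally Lipschitz continuous in $p$, and that
$c_x\le-\max_s\min_pH_\ga(s,p)$ for $\ga\in\Gamma_x$. We shall not use these
conditions. For superlinear Hamiltonians the last one was removed in \cite{P}.
As the problem is autonomous, starting at time $0$ is no restriction.
\end{Remark}

\section{The maximal subsolution}\label{maximal}

For $g\in\CC(\Gamma)$ we set
\[ S[g](y,t)=\sup\{u(y,t)\mid u\hbox{ subsolution of (HJ$\Gamma$)},\
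   u(\cdot,0)\le g\}. \]

\subsection{Regularity}

Suppose first that $g$ is Lipschitz continuous, and let $M$ be any constant with
\begin{equation}\label{M}
H_\ga(s,(g\circ\ga)'(s))\le M\quad\hbox{a.e., for all $\ga$,}\qquad
-c_x\le M\quad\hbox{for all $x$.}
\end{equation}
By {\bf(V3)}, $g-Mt$ is a subsolution. We put
\[ L_\ga=\max\{|p|\mid H_\ga(s,p)\le M\hbox{ for some $s$}\},\qquad
   m=\min_{\ga,s,p}H_\ga(s,p). \]

\begin{Proposition}\label{lip}
If $g$ is Lipschitz continuous, then $w=S[g]$ satisfies $w(\cdot,0)=g$ and, for
all $\ga$, $y$, $s_1$, $s_2$ and $0\le t\le t+h<T$,
\begin{equation}\label{bounds}
\begin{gathered}
|w\circ\ga(s_1,t)-w\circ\ga(s_2,t)|\le L_\ga\,|s_1-s_2|,\\
-M\,h\le w(y,t+h)-w(y,t)\le-m\,h.
\end{gathered}
\end{equation}
\end{Proposition}

\begin{proof}
These properties are preserved under suprema. It is therefore enough to show
that any subsolution $u$ with $u(\cdot,0)\le g$ lies below a subsolution $w$
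which has them. We take
\[ w(y,t)=\max\Big\{g(y),\ \max_{0\le r\le t}\big(u(y,r)+Mr\big)\Big\}-Mt. \]
This function is continuous, $w\ge u$, $w(\cdot,0)=g$, and $w+Mt$ is
nondecreasing in $t$.

Let $y_0\in\Gamma$ and $t_0>0$. Since $u(\cdot,0)\le g$, the maximum defining
$w(y_0,t_0)$ is realized by $g(y_0)$ or by some $r=t_0-h$ with $0\le h<t_0$.
Accordingly, one of the functions
\[ g(y)-Mt,\qquad u(y,t-h)-Mh \]
equals $w$ at $(y_0,t_0)$. Near this point it is a subsolution and lies below
$w$. A supertangent to $w$ at $(y_0,t_0)$, on an arc or on a vertex line, is
then a supertangent to this subsolution. Hence $w$ is a subsolution.

A supertangent $\varphi$ to $w\circ\ga$ at an interior point satisfies there
\[ -M\le\varphi_t\le-H_\ga(s,\varphi')\le-m, \]
the first inequality because $w+Mt$ is nondecreasing. In particular
$|\varphi'|\le L_\ga$. Now \eqref{bounds} follows from {\bf(V2)} and continuity.
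\end{proof}

Time translations are used in a similar way, on a single interval, in the proof
of \cite[Proposition 5.7]{S}.

\begin{Corollary}\label{cont}
For every $g\in\CC(\Gamma)$, $S[g]$ is a uniformly continuous subsolution with
$S[g](\cdot,0)=g$. Moreover
\begin{equation}\label{contraction}
|S[g_1]-S[g_2]|_\infty\le|g_1-g_2|_\infty\qquad\hbox{for
$g_1,g_2\in\CC(\Gamma)$.}
\end{equation}
\end{Corollary}

\begin{proof}
The operator $S$ is monotone and commutes with the addition of constants. Since
it is finite on Lipschitz continuous data, it is always finite, and
\eqref{contraction} holds. Thus $S[g]$ is the uniform limit of $S[g_n]$ for
Lipschitz continuous $g_n\to g$. By Proposition \ref{lip} it is uniformly
continuous and equals $g$ at $t=0$, and by {\bf(V1)} it is a subsolution.
\end{proof}

\subsection{The supersolution property}

\begin{Proposition}\label{perron}
For every $g\in\CC(\Gamma)$, $u=S[g]$ is a supersolution of (HJ$\Gamma$).
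\end{Proposition}

\begin{proof}
If condition {\bf(i)} of Definition \ref{super} fails, some $u\circ\ga$ has a
strict subtangent $\varphi$ at an interior point, with
$\varphi_t+H_\ga(s,\varphi')<0$ there. We replace $u\circ\ga$ by
$\max\{u\circ\ga,\varphi+\de\}$ in a small rectangle around the point, with
$\de>0$ so small that nothing changes near its boundary. This gives a
subsolution with datum $g$ which exceeds $u$ at the point, a contradiction.

Suppose now that {\bf(ii)} fails at $(x,t_0)$. Then there are a strict
subtangent $\phi$ to $u(x,\cdot)$ at $t_0$ and, for every $\ga\in\Gamma_x$, a
strict constrained subtangent $\varphi_\ga$ to $u\circ\ga$ at $(1,t_0)$, with
\[ \dot\phi(t_0)<c_x,\qquad
   (\varphi_\ga)_t(1,t_0)+H_\ga(1,\varphi_\ga'(1,t_0))<0. \]

\smallskip
\noindent{\bf Step 1.}\; Each $\varphi_\ga(1,\cdot)$ is also a strict subtangent
to $u(x,\cdot)$. Replacing $\phi$ by one of them if necessary, we may assume
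that $\dot\phi(t_0)\le(\varphi_\ga)_t(1,t_0)$ for all $\ga\in\Gamma_x$. Then
\[ \psi_\ga(s,t)=\phi(t)+\varphi_\ga'(1,t_0)\,(s-1) \]
satisfies at $(1,t_0)$ the same strict inequality as $\varphi_\ga$. We choose
$\rho\in(0,1/2)$ so small that, with $I=[t_0-\rho,t_0+\rho]\subset(0,T)$ and
$R=[1-\rho,1]\times I$,
\begin{itemize}
\item[--] $\varphi_\ga$ and $\psi_\ga$ are classical subsolutions of \eqref{HJ}
  in $R$, and $\dot\phi<c_x$ in $I$;
\item[--] $\varphi_\ga<u\circ\ga$ in $R\setminus\{(1,t_0)\}$, and
  $\phi<u(x,\cdot)$ in $I\setminus\{t_0\}$.
\end{itemize}
Next we fix $\de>0$ such that $\varphi_\ga+\de<u\circ\ga$ on the three closed
sides of $R$ other than $\{1\}\times I$, for all $\ga\in\Gamma_x$. Finally we
fix $\eta>0$ such that
\begin{equation}\label{eta}
\phi(t)+\eta\le\max\{u(x,t),\ \varphi_\ga(1,t)+\de\}\qquad\hbox{for $t\in I$,
$\ga\in\Gamma_x$.}
\end{equation}
This is possible because the right hand side is continuous and greater than
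$\phi$ on the compact set $I$, thanks to its first entry for $t\ne t_0$ and to
the second for $t=t_0$.

\smallskip
\noindent{\bf Step 2.}\; For $\ga\in\Gamma_x$ we define
\[ w\circ\ga=\max\big\{u\circ\ga,\ \min\{\varphi_\ga+\de,\ \psi_\ga+\eta\}\big\}
   \qquad\hbox{in $R$,} \]
and we set $w=u$ in the rest of $\Gamma\times[0,T)$. By \eqref{eta},
\begin{equation}\label{trace}
w\circ\ga(1,t)=\max\{u(x,t),\ \phi(t)+\eta\}\qquad\hbox{for $t\in I$,}
\end{equation}
which does not depend on $\ga$. By the choice of $\de$, $w\circ\ga=u\circ\ga$
near the other three sides of $R$. So $w$ is well defined and continuous, and
$w(\cdot,0)=g$.

The minimum of two classical subsolutions solves the inequality a.e., and is
thus a viscosity subsolution by {\bf(V3)}. Hence $w$ is a subsolution on the
arcs by {\bf(V1)}. It satisfies the condition at $x$ by \eqref{trace},
{\bf(V1)} and $\dot\phi<c_x$. Since $w(x,t_0)=u(x,t_0)+\eta$, this contradicts
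the definition of $S[g]$.
\end{proof}

\section{Regularization of subsolutions}\label{regular}

Let $u$ be a Lipschitz continuous subsolution of (HJ$\Gamma$). Let $K$ be a
Lipschitz constant of all the $u\circ\ga$ in each of the two variables, and let
$\om$ be a nondecreasing continuity modulus of all the $H_\ga$ in
$[0,1]\times[-K,K]$.

\begin{Proposition}\label{smooth}
For $0<h<\min\{1,T\}$ there is a function $u^h$ on $\Gamma\times[0,T-h)$ such
that every $u^h\circ\ga$ is $C^1$ in $[0,1]\times[0,T-h)$, and
\begin{itemize}
\item[{\bf(i)}] $|u^h-u|\le2Kh$;
\item[{\bf(ii)}] $u^h_t(x,\cdot)\le c_x$ for every vertex $x$;
\item[{\bf(iii)}] $(u^h\circ\ga)_t+H_\ga(s,(u^h\circ\ga)')\le4Kh+\om(h^2)$ in
  $[0,1]\times[0,T-h)$, for every arc $\ga$.
\end{itemize}
\end{Proposition}

\begin{proof}
We fix $\ga$ and write $U=u\circ\ga$, $H=H_\ga$. For $\si\in[-1,2]$ we denote by
$\bar\si\in[0,1]$ the point obtained by folding at $0$ and $1$, so that
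$\bar\si$ equals $-\si$, $\si$, $2-\si$ in $[-1,0]$, $[0,1]$, $[1,2]$,
respectively. We extend $U$ by odd reflection:
\[ \widetilde U(\si,r)=
\begin{cases}
2\,U(0,r)-U(\bar\si,r)&\hbox{for $-1\le\si\le0$,}\\
U(\si,r)&\hbox{for $0\le\si\le1$,}\\
2\,U(1,r)-U(\bar\si,r)&\hbox{for $1\le\si\le2$.}
\end{cases} \]
The extension is continuous and $K$--Lipschitz continuous in $\si$, and
\begin{gather}
\widetilde U'(\si,r)=U'(\bar\si,r)\qquad\hbox{a.e.,}\label{r1}\\
|\widetilde U(\si,r)-U(\bar\si,r)|\le2Kh^2\qquad\hbox{for
$-h^2\le\si\le1+h^2$.}\label{r2}
\end{gather}
Given $(s,t)\in[0,1]\times[0,T-h)$, we denote by $\langle\,\cdot\,\rangle$ the
mean value in the variables $(\si,r)$ over the rectangle
$[s-h^2,s+h^2]\times[t,t+h]$, and we define
\[ W(s,t)=\langle\widetilde U\rangle
  =\frac1{2h^3}\int_{s-h^2}^{s+h^2}\int_t^{t+h}\widetilde U(\si,r)\,dr\,d\si. \]
As $\widetilde U$ is continuous, $W$ is $C^1$. Also $|W-U|\le Kh^2+Kh\le2Kh$.

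If $s\in\{0,1\}$ and $x=\ga(s)$, the function $\widetilde U(\cdot,r)-u(x,r)$ is
odd about $s$. Therefore
\[ W(s,t)=\frac1h\int_t^{t+h}u(x,r)\,dr, \]
which depends on the vertex $x$ but not on the arc. The construction also
commutes with the change from $\ga$ to $-\ga$. Hence the formulae
$u^h\circ\ga=W$ define a function $u^h$ on $\Gamma\times[0,T-h)$. It satisfies
{\bf(i)}, and {\bf(ii)} follows from \eqref{flux}.

It remains to prove {\bf(iii)}. By \eqref{r2},
\[ W_t(s,t)=\frac1{2h^2}\int_{s-h^2}^{s+h^2}
   \frac{\widetilde U(\si,t+h)-\widetilde U(\si,t)}h\,d\si
   \le\langle U_t(\bar\si,r)\rangle+4Kh. \]
By \eqref{r1}, $W'(s,t)=\langle U'(\bar\si,r)\rangle$. Jensen's inequality and
the bound $|\bar\si-s|\le|\si-s|\le h^2$ give
\[ H(s,W'(s,t))\le\langle H(s,U'(\bar\si,r))\rangle
   \le\langle H(\bar\si,U'(\bar\si,r))\rangle+\om(h^2). \]
We add the two estimates and recall that, by {\bf(V3)},
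$U_t+H(\cdot,U')\le0$ a.e.
\end{proof}

\begin{Remark}
The reflection reproduces the space derivative exactly, but not the time
derivative. The error in the latter is of the order of the width of the
rectangle divided by its duration. This is why two scales are used.
\end{Remark}

\section{Well posedness}\label{well}

\subsection{Comparison}

\begin{Theorem}\label{comparison}
Let $u$ be a subsolution and $v$ a supersolution of (HJ$\Gamma$), with
$u(\cdot,0)\le v(\cdot,0)$. Then $u\le v$ in $\Gamma\times[0,T)$.
\end{Theorem}

\begin{proof}
We have $u\le S[v(\cdot,0)]$. By \eqref{contraction}, the right hand side is a
uniform limit of subsolutions $S[g]$ with $g\le v(\cdot,0)$ Lipschitz
continuous. In view of Proposition \ref{lip}, we may therefore assume that $u$
is Lipschitz continuous.

Fix $\tau\in(0,T)$ and $\eps>0$. Let $u^h$ be given by Proposition \ref{smooth},
with $h$ so small that $\tau<T-h$ and $4Kh+\om(h^2)<\eps/\tau^2$. The function
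\[ z=u^h-\frac\eps{\tau-t} \]
satisfies, for $0\le t<\tau$, every vertex $x$, every arc $\ga$ and every
$s\in[0,1]$,
\begin{equation}\label{strict}
z_t(x,t)<c_x,\qquad(z\circ\ga)_t+H_\ga(s,(z\circ\ga)')<0.
\end{equation}
Since $v-z\to+\infty$ uniformly as $t\to\tau$, it attains its minimum over
$\Gamma\times[0,\tau)$ at some $(y_0,t_0)$.

Suppose that $t_0>0$. If $y_0$ is interior to an arc $\ga$, then $z\circ\ga$ is
a subtangent to $v\circ\ga$, and \eqref{strict} contradicts Definition
\ref{super} {\bf(i)}. If $y_0$ is a vertex $x$, then $z(x,\cdot)$ is a
subtangent to $v(x,\cdot)$ at $t_0$, and for every $\ga\in\Gamma_x$ the function
$z\circ\ga$ is a constrained subtangent to $v\circ\ga$ at $(1,t_0)$. In this
case \eqref{strict} contradicts Definition \ref{super} {\bf(ii)}.

Hence $t_0=0$, and the minimum is at least $-2Kh$. It follows that
\[ u\le v+4Kh+\frac\eps{\tau-t}\qquad\hbox{in $\Gamma\times[0,\tau)$.} \]
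We let $h\to0$, then $\eps\to0$, and finally $\tau\to T$.
\end{proof}

\subsection{Existence and stability}

\begin{Theorem}\label{main}
For every $g\in\CC(\Gamma)$ and every flux limiter, (HJ$\Gamma$) has exactly one
solution equal to $g$ at $t=0$, namely the maximal subsolution $S[g]$. It is
uniformly continuous in $\Gamma\times[0,T)$ and depends on $g$ as in
\eqref{contraction}. If $g$ is Lipschitz continuous, then so is the solution,
with the estimates \eqref{bounds}.
\end{Theorem}

\begin{proof}
Uniqueness follows from Theorem \ref{comparison}. The other assertions are
Proposition \ref{lip}, Corollary \ref{cont} and Proposition \ref{perron}.
\end{proof}

\begin{Theorem}\label{stability}
Let $H^n_\ga$ be Hamiltonians as in Section \ref{setting} which converge to
$H_\ga$ locally uniformly in $[0,1]\times\R$. Let $c^n_x\to c_x$ for every
vertex $x$, and $g_n\to g$ in $\CC(\Gamma)$. Then the solutions with data
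$(H^n_\ga,c^n_x,g_n)$ converge to the solution with data $(H_\ga,c_x,g)$,
locally uniformly in $\Gamma\times[0,T)$.
\end{Theorem}

\begin{proof}
Let $S^n$ be the operator $S$ of the $n$--th problem. Since \eqref{contraction}
holds for $S$ and for every $S^n$, it is enough to treat the case where $g_n=g$
is a fixed Lipschitz continuous function.

We choose $M$ so that \eqref{M} holds for all the problems, the limit one
included, and so that $H_\ga(\cdot,0)\le M$ and $H^n_\ga(\cdot,0)\le M$ for all
$\ga$, $n$. We then choose $L>0$ with $H_\ga(\cdot,\pm L)>M$ for all $\ga$. For
large $n$ the same inequality holds for $H^n_\ga$. By convexity, each of the
conditions $H_\ga(s,p)\le M$ and $H^n_\ga(s,p)\le M$ then forces $|p|\le L$. By
Proposition \ref{lip}, $S[g]$ and $S^n[g]$ are $L$--Lipschitz continuous in $s$
on every arc, so their supertangents at interior points satisfy
$|\varphi'|\le L$. We set
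\[ \eps_n=\max_{\ga,\,s,\,|p|\le L}|H^n_\ga(s,p)-H_\ga(s,p)|
          +\max_{x}|c^n_x-c_x|. \]
Then $S[g]-\eps_nt$ is a subsolution of the $n$--th problem, and
$S^n[g]-\eps_nt$ is a subsolution of the limit problem. By maximality
$|S^n[g]-S[g]|\le\eps_nt$, and $\eps_n\to0$.
\end{proof}

\begin{Remark}
In the numbering of the arXiv version of \cite{S}, Theorem \ref{comparison}
contains Theorems 7.1 and 7.7. Theorem \ref{main} contains Corollaries 7.2 and
7.3, Theorem 7.4 and Propositions 7.6 and 7.8, and Theorem \ref{stability}
contains Theorem 7.9. In \cite{S} the Hamiltonians are normalized to be
positive, so that $m>0$ and $c_x<0$. The least $M$ satisfying \eqref{M} is then
the constant $M_0$ of that paper, and \eqref{bounds} gives the Lipschitz
estimates stated there.
\end{Remark}

\end{document}
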